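\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ex}[2]{\exists #1{\in}#2\;}

\title{Twin-width and connected sentences:\\
a short proof of tractable FO model checking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet, Kim, Thomass\'e, and Watrigant [FOCS '20] proved that a first-order
sentence $\varphi$ can be evaluated in time $f(|\varphi|,d)\cdot n$ on an
$n$-element graph or binary structure that comes with a sequence of
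$d$-contractions. We give a short and elementary proof of this theorem.
Let each variable range over one part of the current partition, replace every
atom between two homogeneous parts by its truth value, and push the quantifiers
inward. What remains is a Boolean combination of \emph{connected} sentences,
and only boundedly many of those mention any given part. Their truth values can
thus be tabulated along the sequence. The proof uses no types, games, or
locality theorem. It also shows that FO interpretations preserve bounded
twin-width.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph has twin-width at most $d$ if its vertices can be merged into a single
set, two parts at a time, so that each part is always homogeneous (fully
adjacent or fully non-adjacent) to all but at most $d$ other parts. The
exceptional pairs of parts are called \emph{red edges}, and the list of merges
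is a \emph{$d$-sequence}. The parameter is due to Bonnet, Kim, Thomass\'e, and
Watrigant~\cite{tww1}, who showed that it is bounded on classes as different as
planar graphs, graphs of bounded clique-width, and posets of bounded width.
Much of its appeal comes from their main theorem, which solves first-order (FO)
model checking on all these classes with one algorithm.

\begin{theorem}[\cite{tww1}]\label{thm:main}
There is a computable function $f$ and an algorithm that takes an $n$-vertex
graph or digraph $G$, a $d$-sequence of $G$, and a first-order sentence
$\varphi$, and decides whether $G\models\varphi$ in time
$f(|\varphi|,d)\cdot n$. The same holds for structures over any fixed signature
of unary and binary relations.
\end{theorem}

The purpose of this paper is to prove Theorem~\ref{thm:main} from scratch,
with little more than the disjunctive normal form.

\subsection{How has the theorem been proved so far?}

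The original proof~\cite{tww1} maintains reduced game trees, called
morphism-trees, around every part. Trees around nearby parts overlap. They are
combined by a pruned shuffle, defined through sequence graphs and local roots,
and the heart of the proof is that this operation commutes with reductions.

Gajarsk\'y, Pilipczuk, Przybyszewski, and Toru\'nczyk~\cite{types} recast the
argument in terms of \emph{local types}; see also~\cite[Section~5]{tww6} and the
survey~\cite{survey}. Theirs is the simplest earlier proof that we know of, and
the closest to ours. In a local type, each quantifier is confined to a red
neighborhood of the previous variables, whose radius halves at each level. One
then proves that local types of distant tuples compose, that they can be
updated after a contraction, and that they determine ordinary types in the end.
Effective versions of these lemmas are derived separately, and a preprocessing
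step computes the adjacencies between all the parts that are near each
contraction.

Tractability is now known in greater generality. Dreier and
Toru\'nczyk~\cite{mw} handle bounded merge-width in cubic time, given a
decomposition, by means of a rank-preserving locality theorem~\cite{locality}.
Dreier, M\"ahlmann, and Toru\'nczyk~\cite{mondep} handle every monadically
dependent class in time $O(n^{3+\varepsilon})$, with no decomposition in the
input. These results take substantially more work, and do not yield the linear
bound of Theorem~\ref{thm:main}.

\subsection{FO model checking with connected sentences}

The earlier proofs build locality into their definitions, and then have to show
that no information is lost. We go the other way. We simplify a sentence by
rules that are evidently sound, and observe afterwards that the outcome is
local. One rewriting lemma then does the work of the composition, update, and
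local-to-global lemmas. It is an algorithm as it stands, and it does not mention
distances.

\paragraph*{Roadmap for the proof of Theorem~\ref{thm:main}.}
We consider formulas in which every variable ranges over one part of a
partition. An atom between two homogeneous parts is a constant, so we remove
it. We then move out of the scope of each quantifier everything that does not
depend on its variable. This leaves a Boolean combination of formulas that we
call \emph{connected} (Lemma~\ref{lem:rewrite}). The parts in a connected
formula of quantifier rank $q$ are within red distance $2^q$ of each other, so
each part occurs in boundedly many such formulas (Lemma~\ref{lem:few}).

The algorithm records which connected sentences are true. When $X$ and $Y$ are
merged into $Z$, the only new sentences are those that mention $Z$. To evaluate
one, we split each quantifier over $Z$ into one over $X$ and one over $Y$,
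simplify, and look up the resulting sentences, which are already known.

\paragraph*{Origin of the ingredients.}
Pushing quantifiers inward, or \emph{miniscoping}, goes back at least to
Behmann~\cite{behmann}; see also Wang~\cite{wang}. The same manipulation drives
syntactic proofs of the theorems of Feferman and Vaught~\cite{fv} and of
Gaifman~\cite{gaifman}. The bound $2^q$ is in essence the usual bound on the
length of paths in graphs of bounded treedepth~\cite{sparsity}. Updating a
bounded amount of information around each contraction is the scheme
of~\cite{tww1,types}, and partial solutions that are connected in the red graph
were used in~\cite{tww3} for \textsc{$k$-Independent Set} and
\textsc{$k$-Dominating Set}. Our contribution is the observation that
miniscoping produces such connected objects for arbitrary sentences, and that
nothing else is needed. None of the cited results is used in the proofs.

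\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the notation and the format of the input.
Section~\ref{sec:fo} contains the whole proof of Theorem~\ref{thm:main}.
Section~\ref{sec:inter} derives from the same lemmas that FO interpretations
preserve bounded twin-width, and Section~\ref{sec:conclusion} ends with two
remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Structures and first-order logic}

We fix a finite signature $\tau$ of unary and binary relation symbols. For
graphs and digraphs, $\tau=\{E\}$. Throughout, $G$ is a $\tau$-structure on a
set $V$ of $n\geq 1$ vertices.

Formulas are built from the \emph{atoms} $x=y$, $U(x)$, and $R(x,y)$, for
$U,R\in\tau$, using Boolean connectives and $\exists$. We read $\forall$ as
$\neg\exists\neg$. An empty conjunction is true and an empty disjunction is
false. A \emph{sentence} has no free variable. The \emph{rank} of a formula is
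the maximum number of nested quantifiers in it. A formula of rank $r$ with $k$
free variables can be written with $r+k$ variables, by naming each bound
variable after its nesting depth.

We work on a word RAM with words of $O(\log n)$ bits. The notation
$O_{q,d}(\cdot)$ hides a factor that is a computable function of $q$ and $d$.

\subsection{Sequences of contractions and their encoding}\label{sec:encoding}

Two disjoint non-empty sets $X,Y\subseteq V$ are \emph{homogeneous} if each
binary relation of $G$ is constant on $X\times Y$ and constant on $Y\times X$.
In that case every atom with one variable in $X$ and the other in $Y$ has a
fixed truth value, which is false for an equality. Otherwise the pair $XY$ is
\emph{red}. The \emph{status} of $XY$ tells whether it is red and, if not, gives
these truth values. In a graph there are three statuses: red edge, black edge,
and non-edge.

For a partition $\cP$ of $V$, the \emph{red graph} $G_{\cP}$ has the parts as
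vertices and the red pairs as edges. A \emph{$d$-sequence} of $G$ is a sequence
of partitions $\cP_n,\dots,\cP_1$ of $V$, whose red graphs have maximum degree
at most $d$, such that $\cP_n$ consists of singletons and each $\cP_i$ with
$i<n$ arises from $\cP_{i+1}$ by merging two parts. Thus $\cP_1=\{V\}$. The
\emph{twin-width} of $G$ is the least $d$ for which $G$ has a $d$-sequence. The
trigraph $G_i$ of~\cite{tww1} is the set $\cP_i$ with the status of each pair.

Since $G$ may have quadratically many edges, we should say how the input is
accessed. Parts are named by integers from $1$ to $2n-1$. We read the loops and
unary relations at each vertex and, for each merge of $X,Y\in\cP_{i+1}$ into
$Z\in\cP_i$, a \emph{record} consisting of
\begin{itemize}
\item the names of $X$, $Y$, and $Z$, and the status of $XY$;
\item the red neighbors $W$ of $Z$ in $G_{\cP_i}$, each with the statuses of
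      $XW$ and $YW$.
\end{itemize}
This is essentially the encoding of~\cite{types}. A record can be read off the
trigraphs $G_{i+1}$ and $G_i$ with $O(d+1)$ accesses.\footnote{If a graph with
$m$ edges comes only with its adjacency lists and the merged pairs, the records
can be computed in time $O(m+(d+1)n)$. Perform each contraction by scanning the
lists of $X$ and $Y$. Each neighbor $W\notin\{X,Y\}$ either is one of the at
most $d$ red neighbors of $Z$, or makes two black edges fuse into one.}
The records let us maintain the adjacency lists of $G_{\cP_i}$ in time $O_d(1)$
per merge: delete $X$ and $Y$, and insert $Z$ with its red neighbors.

\section{FO model checking}\label{sec:fo}

We fix an integer $q\geq 1$. \emph{From now on, all formulas have rank at most
$q$ and use only the variables $x_1,\dots,x_q$.} None of our rewritings
increases the rank or introduces a variable. For Theorem~\ref{thm:main}, one can
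take $q=|\varphi|$.

\subsection{Connected formulas}

Let $\cP$ be a partition of $V$. A \emph{$\cP$-formula} is a formula in which
every quantifier has the form $\exists x{\in}X$ with $X\in\cP$, and every free
variable is assigned a part of $\cP$, called its \emph{range}. In the scope of
$\exists x{\in}X$, the range of $x$ is $X$, so subformulas of $\cP$-formulas are
$\cP$-formulas. A $\cP$-formula \emph{mentions} the ranges of its free variables
and of its quantifiers. Two $\cP$-formulas are \emph{equivalent} if they agree
in $G$ whenever the free variables take values in their ranges. The name of a
part counts as one symbol in the length of a formula.

\begin{definition}\label{def:connected}
The \emph{connected} $\cP$-formulas are defined inductively.
\begin{itemize}
\item An atom is connected if its variables have the same range, or if their
      ranges form a red pair.
\item A $\cP$-formula $\ex{x}{X}\bigwedge S$ is connected if $S$ is a finite,
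      possibly empty, set of connected formulas and negations of connected
      formulas, and $x$ is free in every member of~$S$.
\end{itemize}
\end{definition}

As $S$ is a set, we ignore the order and the repetitions of conjuncts. Note that
being connected, like being true, depends on the sets that a formula mentions
and not on the rest of the partition.

\begin{lemma}\label{lem:rewrite}
Every $\cP$-formula $\psi$ is equivalent to a Boolean combination of connected
$\cP$-formulas, whose ranks are at most that of $\psi$ and whose free variables
are among those of $\psi$, with the same ranges. Given the status of each pair
of distinct ranges that occur together in an atom of $\psi$, this combination
can be found in time bounded by a computable function of $|\psi|$.
\end{lemma}

\begin{proof}
We use induction on $\psi$. An atom that is not connected has homogeneous
ranges, and we replace it by its truth value. The case of Boolean connectives
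is immediate.

Let $\psi=\ex{x}{X}\chi$. Apply the induction hypothesis to $\chi$ and put the
result in disjunctive normal form $\bigvee_j\bigwedge S_j$, where each $S_j$ is
a set of connected formulas and negations of connected formulas. Let $A_j$
consist of the members of $S_j$ in which $x$ is free, and let
$B_j=S_j\setminus A_j$. Then $\psi$ is equivalent to
\[
  \bigvee_j\Bigl(\,\bigwedge B_j\ \wedge\ \ex{x}{X}\bigwedge A_j\Bigr),
\]
and each formula $\ex{x}{X}\bigwedge A_j$ is connected. The conditions on ranks
and free variables follow from those for $\chi$. This recursive procedure
consults $G$ only in the case of an atom of $\psi$.
\end{proof}

\begin{lemma}\label{lem:close}
Any two parts mentioned by a connected $\cP$-formula of rank $r$ are at distance
at most $2^r$ in $G_{\cP}$.
\end{lemma}

\begin{proof}
For an atom this is the definition. In $\ex{x}{X}\bigwedge S$, every member of
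$S$ has rank at most $r-1$, and mentions $X$ because $x$ is free in it. By
induction, every mentioned part is at distance at most $2^{r-1}$ from $X$.
\end{proof}

\begin{lemma}\label{lem:few}
Suppose that $G_{\cP}$ has maximum degree at most $d$, and let $Z\in\cP$. From
the adjacency lists of $G_{\cP}$, the connected $\cP$-formulas that mention $Z$
can be listed in time $O_{q,d}(1)$. In particular, their number and their
lengths are $O_{q,d}(1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:close}, these formulas only mention parts in the ball $B$ of
radius $2^q$ around $Z$, which has size $b\leq(d+1)^{2^q}$. Let $F_r$ be the set
of connected formulas of rank at most $r$ that only mention parts in $B$. A
member of $F_0$ is an atom. A member of $F_{r+1}\setminus F_0$ is given by a
variable, a part in $B$, and a set of members of $F_r$ and negations of members
of $F_r$. Hence
\[
  |F_0|\leq(|\tau|+1)(qb)^2
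  \qquad\text{and}\qquad
  |F_{r+1}|\leq|F_0|+qb\cdot 4^{|F_r|}.
\]
We list $F_0,\dots,F_q$ in turn, by trying all these choices and keeping those
that form a connected $\cP$-formula. We output the members of $F_q$ that
mention $Z$.
\end{proof}

\subsection{Dynamic programming}

Suppose that $X,Y\in\cP_{i+1}$ are merged into $Z\in\cP_i$. To \emph{split} a
formula is to replace, from the inside out, each subformula $\ex{x}{Z}\chi$ by
\[
  (\ex{x}{X}\chi)\ \vee\ (\ex{x}{Y}\chi).
\]
This turns a $\cP_i$-sentence into a $\cP_{i+1}$-sentence with the same rank and
the same truth value.

Let us see splitting and Lemma~\ref{lem:rewrite} at work on an example. Let $W$
and $U$ be red neighbors of $Z$, and write $\theta(z)$ for $\ex{u}{U}E(z,u)$.
The connected sentence
\[
  \ex{w}{W}\neg\,\ex{z}{Z}\bigl(E(w,z)\wedge\neg\theta(z)\bigr)
\]
says that for some $w\in W$, every neighbor of $w$ in $Z$ has a neighbor in $U$.
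Assume that $WX$, $XU$, and $YU$ are red, while $W$ is fully adjacent to $Y$.
After splitting, the atom $E(w,z)$ is true in the copy where $z$ ranges over
$Y$. That copy no longer depends on $w$ and leaves its scope, which gives
\[
  \neg\Bigl[\ex{z}{Y}\neg\theta(z)\Bigr]\ \wedge\
  \Bigl[\ex{w}{W}\neg\,\ex{z}{X}\bigl(E(w,z)\wedge\neg\theta(z)\bigr)\Bigr].
\]
Both bracketed sentences are connected $\cP_{i+1}$-sentences.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We go through $\cP_n,\dots,\cP_1$. When a part $Z$ first appears, say in
$\cP_i$, we build a table $T(Z)$ of all the connected $\cP_i$-sentences that
mention $Z$, with their truth values. (The singletons first appear in $\cP_n$.)
By Lemma~\ref{lem:few}, these sentences can be listed in time $O_{q,d}(1)$, so
the task is to evaluate them. A table is never modified afterwards.

Once $\cP_i$ has been processed, \emph{the truth value of any connected
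$\cP_i$-sentence can be looked up in time $O_{q,d}(1)$}, by scanning the tables
of the parts it mentions. Indeed, it lies in one of these tables. For $i=n$ this
is because a connected sentence starts with a quantifier, hence mentions some
part. For $i<n$, the sentence either mentions the new part, or is a connected
$\cP_{i+1}$-sentence, to which induction applies.

\medskip\noindent\textbf{Initialization.}
The red graph of $\cP_n$ has no edge. By Lemma~\ref{lem:close}, a sentence of
$T(\{v\})$ mentions no part other than $\{v\}$. We evaluate it by giving the
value $v$ to all its variables.

\medskip\noindent\textbf{Contraction.}
Suppose that $X,Y\in\cP_{i+1}$ are merged into $Z\in\cP_i$, and let $\sigma$ be
a sentence of $T(Z)$. Split $\sigma$ into a $\cP_{i+1}$-sentence $\sigma'$. By
Lemma~\ref{lem:rewrite}, rewrite $\sigma'$ as a Boolean combination of connected
$\cP_{i+1}$-sentences. Look these up, and deduce the truth value of $\sigma$.

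The statuses required by Lemma~\ref{lem:rewrite} are at hand. Every atom of
$\sigma'$ is a copy of an atom of $\sigma$, whose ranges are equal or form a red
pair. So if its ranges are distinct, either they form that same red pair, or
they are one of $XY$, $XW$, $YW$ with $W$ a red neighbor of $Z$, and their
status is in the record of the merge. As $\sigma$ has length $O_{q,d}(1)$, it is
evaluated in time $O_{q,d}(1)$.

\medskip\noindent\textbf{Answer.}
Letting all its quantifiers range over $V$ makes $\varphi$ a $\cP_1$-sentence.
We apply Lemma~\ref{lem:rewrite} once more, and look up the resulting connected
sentences in $T(V)$.

\medskip
There are $2n-1$ tables, each built in time $O_{q,d}(1)$, and the time for the
last step is bounded by a computable function of $|\varphi|$. With
$q=|\varphi|$, the total is $f(|\varphi|,d)\cdot n$ for a computable $f$.
\end{proof}

The tables depend on $\varphi$ only through $q$. Like the reduced morphism-tree
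of~\cite{tww1}, the final table $T(V)$ has size bounded in terms of $q$ alone,
and it suffices to decide every sentence of rank at most $q$.

\section{Stability under FO interpretations}\label{sec:inter}

For a formula $\varphi(x,y)$, let $\varphi(G)$ be the graph on $V$ in which two
distinct vertices $u,v$ are adjacent when
$G\models\varphi(u,v)\wedge\varphi(v,u)$. Our lemmas also give the following
result of~\cite{tww1}. As in~\cite{tww1,types}, the plan is to refine each
partition of the sequence in a bounded way. Since unary relations play no role
in homogeneity, the statement allows arbitrary colorings of the vertices.

\begin{theorem}[\cite{tww1}]\label{thm:inter}
If $G$ has twin-width at most $d$, then the twin-width of $\varphi(G)$ is
bounded by a computable function of $d$ and $|\varphi|$.
\end{theorem}

\begin{proof}
Replacing $\varphi$ by $\varphi(x,y)\wedge\varphi(y,x)$, we may assume that it
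is symmetric. Let $q$ be its rank plus two, and let $\cP_n,\dots,\cP_1$ be a
$d$-sequence of $G$. Put two vertices of a part $A\in\cP_i$ in the same
\emph{class} if they satisfy the same connected $\cP_i$-formulas with one free
variable, of range $A$. Let $\cQ_i$ be the partition of $V$ into classes. By
Lemma~\ref{lem:few}, each part of $\cP_i$ contains at most $K=O_{q,d}(1)$
classes.

\medskip\noindent\textbf{The partition $\cQ_{i+1}$ refines $\cQ_i$.}
Let $u,v$ be in the same class of $\cQ_{i+1}$, inside $A\in\cP_{i+1}$. Let
$\psi(x)$ be a connected $\cP_i$-formula in which the range of $x$ contains $A$.
Restrict that range to $A$, split $\psi$, and apply Lemma~\ref{lem:rewrite}. We
get a Boolean combination of connected $\cP_{i+1}$-formulas with no free
variable other than $x$. None of them distinguishes $u$ from $v$, so neither
does $\psi$.

\medskip\noindent\textbf{Distant classes are homogeneous in $\varphi(G)$.}
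Let $C,D\in\cQ_i$ lie in parts $A,B\in\cP_i$ at distance more than $2^q$ in
$G_{\cP_i}$. Give $x$ and $y$ the ranges $A$ and $B$, replace each subformula
$\exists z\,\chi$ of $\varphi$ by $\bigvee_{W\in\cP_i}\ex{z}{W}\chi$, and apply
Lemma~\ref{lem:rewrite}. By Lemma~\ref{lem:close}, none of the resulting
connected formulas has both $x$ and $y$ free. So each of them is constant on
$C\times D$, and so is $\varphi$.

\medskip\noindent\textbf{The sequence.}
Start from $\cQ_n$, which consists of singletons, and go from each $\cQ_{i+1}$
to $\cQ_i$ by merging two parts at a time. A partition met on the way refines
$\cQ_i$ and has at most $2K$ parts inside each part of $\cP_i$. By the previous
paragraph, its red degree in $\varphi(G)$ is at most $2K(d+1)^{2^q}$. Finally,
merge the at most $K$ parts of $\cQ_1$ in any order.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have seen that FO model checking along a contraction sequence comes down to
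one rewriting rule and one count.

\medskip\noindent\textbf{Dependence on the sentence.}
The recurrence in Lemma~\ref{lem:few} gives a tower of exponentials whose height
grows with $q$, so $f$ is non-elementary, as it is in~\cite{tww1}. By a theorem
of Frick and Grohe~\cite{frickgrohe}, this cannot be avoided even on trees,
unless $\mathrm{FPT}=\mathrm{AW}[*]$.

\medskip\noindent\textbf{Merge-width.}
Dreier and Toru\'nczyk~\cite{mw} conjecture that their cubic algorithm can be
made linear. In their setting a part may interact with unboundedly many others,
so Lemma~\ref{lem:few} has no direct analogue. Is there a variant of connected
formulas that works there?

\end{document}
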